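\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\heading}[1]{\bigskip\noindent{\large\bf #1}\par\nopagebreak\medskip}
\newcommand{\sq}{{\rm sq}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\Large\bf Neutrino oscillations in medium with arbitrary periodic potential: the square potential as the extremal case}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study neutrino oscillations in a periodic medium whose period, mean density and density bounds are known, but whose shape is not. The oscillation frequencies obey exact two-sided inequalities, saturated by the uniform medium and by the periodic square potential. For two flavors the square potential is extremal as long as each of its layers is no thicker than the oscillation length in that layer, and this condition is sharp. For three flavors extremality is proved in an explicit region of periods and amplitudes. For any number of flavors it is proved up to the first parametric resonance, if the amplitude is small enough.
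\end{abstract}

\heading{Introduction}

The flavor content of a neutrino beam depends on how the electron density is distributed along its path, and only a few distributions can be treated exactly. The uniform medium was solved in \cite{W,MS}. Periodic media were first considered in \cite{Erm,Akh88}, where the parametric resonance was found. The paper \cite{Akh88} also gives the exact two flavor solution for the periodic square (``castle wall'') potential. The subject was developed in \cite{KS,Akh00}, and three flavor oscillations in the square potential were studied in \cite{HL,ML}. For thin layers of thickness $\Delta x$ and potentials $V_0\pm\Delta V$, Kazarian and Nalbandyan \cite{KN} obtained
\begin{equation}\label{KN}
P_{\nu_e\to\nu_\alpha}\simeq(1+\beta_1)\sin^22\theta_m\,
\sin^2\Big[\frac{\Delta m_m^2\,x}{4E}(1+\beta_2)\Big],
\end{equation}
\[
\beta_1=-\tfrac1{12}(\Delta V\Delta x)^2\cos^22\theta_m,\qquad
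\beta_2=-\tfrac1{24}(\Delta V\Delta x)^2\sin^22\theta_m ,
\]
where $\theta_m$ and $\Delta m_m^2$ refer to the mean density. Of the two corrections, $\beta_2$ is the one whose effect grows with distance. For other shapes such corrections follow order by order from high frequency expansions \cite{Bukov}, and any given profile can be handled by the Magnus expansion \cite{Bust}. These methods approximate the evolution for a prescribed shape, while the shape of small scale fluctuations is usually unknown.

In the present paper we replace the phase correction in (\ref{KN}) by exact inequalities, valid for every shape and extended to three and more flavors. The periodic square potential turns out to be the one which compresses the spectrum of oscillation frequencies most strongly. Its exact solution therefore bounds all periodic media with the same period, mean density and density range.

The easier of our two inequalities, the comparison with the uniform medium, is a form of a known eigenphase bound \cite{Th,CHN}. We have not found the other one in the literature. Step functions are known to solve extremal problems for Hill's equation \cite{Krein,KO} and time optimal problems for rotations \cite{BC,Billig}, and the same optimality condition is used in the reverse isoperimetric problem on the sphere \cite{BD}. Our two flavor argument starts from a condition of that kind. More flavors require a different method.

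\heading{Neutrino oscillations in a bounded periodic potential}

The evolution of $N$ flavors is described by
\begin{equation}\label{schr}
i\frac{d\nu}{dx}=[H+v(x)\Pi]\,\nu,\qquad \Pi=|\nu_e\rangle\langle\nu_e|,\qquad v=V-V_0 .
\end{equation}
Here $V=\sqrt2G_FN_e$, and $H$ is the Hamiltonian at the mean potential $V_0$. We allow any Hermitian $H$, so masses, mixing angles and CP phases are arbitrary. Its eigenvalues are $\lambda_1\ge\dots\ge\lambda_N$.

Fix $L$ and $V_-<V_0<V_+$, and put $\Delta=V_+-V_-$. A profile is \emph{admissible} if it is measurable, has period $L$ and mean $V_0$, and obeys $V_-\le V\le V_+$. The \emph{square potential} $V^\sq$ has in each period one layer with $V=V_+$ and one with $V=V_-$. Their thicknesses are
\[
L_+=L(V_0-V_-)/\Delta,\qquad L_-=L(V_+-V_0)/\Delta .
\]
The two dimensionless parameters of the problem are
\begin{equation}
\omega=(\lambda_1-\lambda_N)L,\qquad \Phi=(V_+-V_0)L_+=(V_0-V_-)L_- .
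\end{equation}
The first parametric resonance lies at $\omega=2\pi$. In \cite{KN}, $L_\pm=\Delta x$ and $\Phi=\Delta V\Delta x$. From now on $L=1$, and $\av{\cdot}$ is the average over a period.

Let $S$ be the evolution matrix over one period, with eigenvalues $e^{-i\eps_j}$. After $n$ periods the evolution matrix is $S^n$, so the differences of the quasi-energies $\eps_j$ are the exact oscillation frequencies.

Put $\varphi(x)=\int_0^xv$. The substitution $\nu\to e^{-i\varphi\Pi}\nu$ leaves $S$ unchanged and replaces the Hamiltonian by
\begin{equation}\label{gauge}
H_\varphi=e^{i\varphi\Pi}He^{-i\varphi\Pi}.
\end{equation}
Hence $S$ is continuous under uniform convergence of $\varphi$. For admissible profiles this is the same as weak convergence of $V$, and the admissible set is compact. \emph{Layered} profiles, which take only the values $V_\pm$ and have finitely many jumps per period, are dense in it. To see this, divide the period into small cells and fill each with two layers of the correct column density.

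For a layered profile the eigenphases and an orthonormal eigenbasis $|j\rangle$ of the evolution matrix from $0$ to $x$ can be chosen piecewise analytic in $x$ \cite{Kato}. The eigenphases start at $0$ and have derivatives $\langle j|H_\varphi|j\rangle$. Since $H_\varphi$ has the same spectrum as $H$, Ky Fan's principle bounds the sum of any $k$ of these derivatives by $\lambda_1+\dots+\lambda_k$, with equality for $k=N$. We integrate over $x$ and pass to the limit. For $\omega<2\pi$, every admissible profile then has uniquely defined quasi-energies $\lambda_1\ge\eps_1\ge\dots\ge\eps_N\ge\lambda_N$, and they obey the right-hand inequality in
\begin{equation}\label{main}
\boxed{\ \sum_{j=1}^k\eps_j^\sq\ \le\ \sum_{j=1}^k\eps_j\ \le\ \sum_{j=1}^k\lambda_j\ },\qquad k=1,\dots,N .
\end{equation}
All three sums are equal for $k=N$.

Our main result is the left-hand inequality. We shall prove it for $\omega<2\pi$ and all admissible profiles, under any one of the following conditions.
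\begin{itemize}
\item[(A)] $N=2$ and $L_\pm\le l_\pm$, where $l_\pm$ are the oscillation lengths at $V_\pm$.
\item[(B)] $N=3$, $\Phi+\frac\omega2<\frac\pi2$ and
$\sin\frac\omega2\,\cos\big(\Phi+\frac\omega2\big)>2\big(\cosh\frac\omega2-1\big)$.
\item[(C)] $N$ is arbitrary and
$\displaystyle\Phi\le\frac1{13+2\omega}\Big(\frac{\sin(\omega/2)}{\omega/2}\Big)^3$.
\item[(D)] $N$ is arbitrary, $\Phi<2\pi$ and $\omega\le\omega_0(\Phi)$, where $\omega_0>0$ depends only on $\Phi$.
\end{itemize}
Condition (B) includes the regions $\Phi\le1$, $0<\omega\le\frac12$ and $\Phi\le\frac12$, $0<\omega\le1$. If $\nu_e$ is not an eigenstate of $H$, and $L_\pm<l_\pm$ in case (A), then only translates of $V^\sq$ have the quasi-energies $\eps_j^\sq$.

Two preparatory facts are needed.

\medskip\noindent\emph{The distribution of $\varphi$.}
The function $|v|$ lies below its chord on the allowed range of $v$, so
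\begin{equation}\label{L1}
\av{|v|}\le2\Phi .
\end{equation}
During a period $\varphi$ crosses each interval $(p,q)$ of its range both upwards and downwards. This takes a length of at least
\[
\frac{q-p}{V_+-V_0}+\frac{q-p}{V_0-V_-}=\frac{q-p}{\Phi}.
\]
Hence, up to an additive constant, $\varphi$ has the same distribution as a nondecreasing function $\psi(s)$ with $\psi(0)=0$ and slope at most $1$, where $s$ is uniform on $[-\Phi/2,\Phi/2]$. In particular $|\varphi(x)-\varphi(y)|\le\Phi$. The case $\psi(s)=s$ requires one rise and one fall at maximal slope, so it occurs only for translates of $V^\sq$.

Denote the average over $s$ by a bar and put $Q=\overline{s^2-\psi^2}$. Since $(s-\psi)^2\le s^2-\psi^2$, we have $\overline\psi^{\,2}\le Q$. With $\Var\varphi=\av{\varphi^2}-\av\varphi^2$, the deficit
\begin{equation}
\Gamma=\Var\varphi^\sq-\Var\varphi=\frac{\Phi^2}{12}-\Var\varphi=Q+\overline\psi^{\,2}
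\end{equation}
obeys $0\le Q\le\Gamma\le2Q$. It vanishes only for translates of $V^\sq$.

Let $z=|\av{e^{i\varphi}}|$. For $\Phi<2\pi$ we have $z_\sq=\sin(\Phi/2)/(\Phi/2)>0$, and $\sin r\ge z_\sq r$ on $[0,\Phi/2]$. Thus $\cos\psi-\cos s\ge z_\sq(s^2-\psi^2)/2$. Averaging gives $z\ge z_\sq(1+\Gamma/4)$. Together with $z\le1$ this yields
\begin{equation}\label{z}
z\ge z_\sq,\qquad z_\sq^{-2}-z^{-2}\ge\Gamma/2 .
\end{equation}

\medskip\noindent\emph{Sliding a layer.}
Take a layered profile with at least two dense ($V=V_+$) layers per period. Let $I$ be one of them and $I'$ the union of the others. Shift $I$ rigidly by $s$ and $I'$ by $t$. A translation invariant functional $F$ depends only on $s-t$, so its second derivative along the slide of $I$ is
\[
F''=-\partial_s\partial_tF .
\]
To first order the shifts change $\varphi$ by $-s\Delta$ on $I$ and by $-t\Delta$ on $I'$, up to a constant. For example, $(\Var\varphi)''=2\Delta^2|I||I'|$.

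Suppose that $F$ is continuous and that $q$ is a real constant. Then
\begin{equation}\label{slide}
F''\ge2q\Delta^2|I||I'|\ \text{ on all slides}\quad\Longrightarrow\quad F(V^\sq)-F(V)\ge q\Gamma
\end{equation}
for every admissible $V$. Indeed, $F-q\Var\varphi$ is convex along each slide. It is therefore largest at an end of the slide, where $I$ merges with a neighbor. Induction on the number of layers proves (\ref{slide}) for layered profiles, and density proves it in general.

\heading{Two flavor oscillations}

In this section $\omega$ is unrestricted. Removing the trace changes $S$ by a phase common to all admissible profiles. The Hamiltonian becomes $\frac12\mathbf h\cdot\boldsymbol\sigma$ with
\[
\mathbf h=(b,0,a),\qquad b=\frac{\Delta m^2}{2E}\sin2\theta\ne0,\qquad a=V-\frac{\Delta m^2}{2E}\cos2\theta .
\]
For $g\in SU(2)$ define $\angle g\in[0,\pi]$ by $\tr g=2\cos\angle g$. This is the distance from the identity on the sphere $SU(2)$, so it is subadditive and invariant under conjugation. Put $\Theta=\angle S$. The exact solution \cite{Akh88,Akh00} gives
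\begin{equation}\label{akh}
\cos\Theta^\sq=\cos\alpha_+\cos\alpha_--\sin\alpha_+\sin\alpha_-\cos\gamma,\qquad\alpha_\pm=\pi L_\pm/l_\pm ,
\end{equation}
where $\gamma\in(0,\pi)$ is the angle between the vectors $\mathbf h_\pm$ in the two layers. We first assume $\alpha_\pm<\pi$. Then
\begin{equation}\label{strict}
\cos(\alpha_++\alpha_-)<\cos\Theta^\sq<\cos(\alpha_+-\alpha_-),
\end{equation}
and in particular $0<\Theta^\sq<\pi$.

By compactness some admissible $V$ minimizes $\Theta$. Suppose for the moment that the minimum is not zero. The evolution matrix from $x$ to $x+1$ is $\cos\Theta-i\sin\Theta\;\mathbf r(x)\cdot\boldsymbol\sigma$, where the unit vector $\mathbf r$ is periodic and obeys $d\mathbf r/dx=\mathbf h\times\mathbf r$:
\begin{equation}\label{bloch}
r_1'=-ar_2,\qquad r_2'=ar_1-br_3,\qquad r_3'=br_2 .
\end{equation}
Variation of the trace gives $\delta\Theta=\frac12\av{r_3\,\delta V}$. The admissible set is convex, so $V$ minimizes the linear functional $\av{r_3V}$ with $r_3$ held fixed. Hence there is a number $r_*$ such that, almost everywhere, $V=V_+$ where $r_3<r_*$ and $V=V_-$ where $r_3>r_*$.

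If $r_3\equiv r_*$, then (\ref{bloch}) shows that $r_2=0$, that $r_1$ is constant and that $ar_1=br_3$. Since $b\neq0$, $r_1$ cannot vanish. So $a$ is constant and the medium is uniform.

Otherwise take a maximal interval on which $r_3\ne r_*$. It is bounded, because $V$ is not identically $V_+$ or $V_-$. On it $\mathbf r$ precesses about $\mathbf h_\pm$, so $r_3$ is a sinusoid of period $l_\pm$. The constraint on the mean limits the length of the interval to $L_\pm<l_\pm$. Therefore $r_3$ crosses $r_*$ at the two ends with opposite nonzero slopes, and an interval of the other kind follows immediately. Across each interval $r_2$ changes sign, while $r_1$ returns to its value because $\mathbf h_\pm\cdot\mathbf r$ is conserved. After two intervals $\mathbf r$ is restored and the pattern repeats. So $V$ is a square potential of period $1/m$, for some integer $m\ge1$.

We now compare these candidates. Let $X,Y$ be the evolution matrices of the layers of thickness $L_\pm/m$, and put $\vartheta_m=m\,\angle(XY)$. Then $\tr S=2\cos\vartheta_m$ and $\vartheta_m\le\alpha_++\alpha_-$. The identity
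\[
X^mY^m=\big[X^{m-1}(XY)X^{1-m}\big]\cdots\big[X(XY)X^{-1}\big]\,(XY)
\]
shows that $\Theta^\sq\le\vartheta_m$. For $m\ge2$ equality would force the last two factors to have the same oriented axis, hence to coincide. Then $X$ and $Y$ would commute, which is false. The same identity gives $\vartheta_{2k}\ge\vartheta_2$. So the uniform medium, for which $\vartheta_\infty=\lim\vartheta_m=\omega/2$, also has $\vartheta_\infty>\Theta^\sq$. By (\ref{strict}), $\alpha_++\alpha_-<2\pi-\Theta^\sq$. Consequently
\begin{equation}\label{comp}
\cos\vartheta_m<\cos\Theta^\sq,\qquad m=2,3,\dots,\infty ,
\end{equation}
and the minimizer has $m=1$.

It remains to exclude a zero minimum. Multiply the Hamiltonian by $\tau\in(0,1]$. The minimum of $\Theta$ is continuous in $\tau$, and we have shown that it equals either $0$ or $\Theta^\sq(\tau)>0$. For small $\tau$ it is positive, since $S=1-\frac i2\tau\av{\mathbf h}\cdot\boldsymbol\sigma+O(\tau^2)$ uniformly in $V$ and $\av{\mathbf h}\neq0$. So it equals $\Theta^\sq(\tau)$ for all $\tau$. Including the cases $\alpha_\pm=\pi$ by continuity, we obtain
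\begin{equation}\label{two}
\Theta\ge\Theta^\sq\qquad\text{whenever }L_+\le l_+\text{ and }L_-\le l_- .
\end{equation}
For $\omega<2\pi$ we have $2\Theta=\eps_1-\eps_2$, so this proves case (A).

The range in (\ref{two}) is sharp. Let $l_+<L_+<2l_+$ and $L_-<l_-$. Take a layer $V_+$ of thickness $l_+$, whose evolution matrix is $-1$, and fill the rest of the period uniformly. Apply (\ref{comp}) with $m=\infty$ to the remaining thicknesses $L_+-l_+$ and $L_-$. Because of the factor $-1$, it gives $\Theta<\Theta^\sq$. The same holds with the two layers interchanged.

After $n$ periods the transition probability is exactly $(1-r_3(0)^2)\sin^2n\Theta$. For $\omega<2\pi$ it has the form (\ref{KN}) with $1+\beta_2=2\Theta/\omega$. Thus, under (A) and for any shape,
\begin{equation}\label{beta}
\frac{2\Theta^\sq}{\omega}-1\le\beta_2\le0 .
\end{equation}
The value of $\beta_2$ found in \cite{KN} is the leading term of the left-hand side. Since $2\alpha_\pm\le\omega L_\pm+\Phi$, for equal layers (\ref{beta}) holds for all $\omega<2\pi$ and $\Phi\le\pi$. This contains the whole region $\omega<2\pi$, $\Phi<1$ assumed in \cite{KN}.

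\heading{Three flavor oscillations}

Here we assume (B). Make $H$ traceless. Choose an orthonormal basis with $e_1=\nu_e$ and with $He_1$ in the plane of $e_1,e_2$. With suitable phases
\[
H=\begin{pmatrix}a_1&b&0\\ b&a_2&d\\ 0&d&a_3\end{pmatrix},\qquad 0\le b,d\le\omega/2 .
\]
If $b=0$, the quasi-energies do not depend on $V$. If $d=0$, one level decouples and (A) applies, since $\omega+\Phi<\pi$. So let $b,d>0$. Because $\sum_j\eps_j=0$,
\begin{equation}\label{F}
F(\eps)\equiv\prod_{j=1}^3 2\sin\frac{\eps-\eps_j}2=-2\sin\frac{3\eps}2-2\,{\rm Im}\big(e^{-i\eps/2}\tr S\big).
\end{equation}

Let $S(x,y)$ be the evolution matrix of $H_\varphi$ from $y$ to $x$, and let $J_x=i[\Pi,H_{\varphi(x)}]$ be the derivative of $H_\varphi$ with respect to $\varphi(x)$. Varying $\varphi$ once on $I$ and once on $I'$, we find along a slide
\begin{equation}\label{Z}
F''=2\Delta^2\int_I\!dx\int_{I'}\!dy\,Z,\qquad
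Z=-{\rm Im}\Big\{e^{-i\eps/2}\tr\big[J_xS(x,y)J_yS(y,x-1)\big]\Big\},
\end{equation}
where $x-1<y<x$. We estimate $Z$ for $\mu\le\eps\le\lambda_1$, where $\mu$ is the larger eigenvalue of the lower $2\times2$ block of $H$. To do so we expand the two evolution matrices in powers of $d$.

At order zero everything takes place in the plane of $e_1,e_2$. There
\begin{equation}\label{JJ}
J_y^2=b^2,\qquad J_xJ_y=b^2e^{i[\varphi(x)-\varphi(y)]\sigma_3}.
\end{equation}
The two evolution matrices are phase factors, with product $e^{ia_3/2}$, times matrices $g,g'\in SU(2)$. The eigenvalues of the upper block of $H$ differ by at most $\omega$, so $\angle g+\angle g'\le\omega/2$. Writing $J_xgJ_yg'=(J_xJ_y)(J_y^{-1}gJ_y)g'$, we see that its trace is real and at least $2b^2\cos(\Phi+\omega/2)$.

The odd orders in $d$ vanish, since each insertion of $d$ moves the state between this plane and $e_3$, and $J$ annihilates $e_3$. In an even order $2n>0$ the product under the trace has rank at most one, because the first insertion after $J_x$ acts as $d\,|e_3\rangle\langle e_2|$. Its trace is thus at most $b^2d^{2n}$ in modulus, and the ordered integration contributes $1/(2n)!$. Altogether
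\[
Z\ge b^2\Big[2\sin\frac{\eps-a_3}2\cos\Big(\Phi+\frac\omega2\Big)-(\cosh d-1)\Big].
\]
In our range of $\eps$ we have $(\eps-a_2)(\eps-a_3)\ge d^2$, and both factors lie in $(0,\omega]$. Hence $2\sin\frac{\eps-a_3}2\ge2d^2\sin(\omega/2)/\omega^2$. Also $\cosh d-1\le4d^2(\cosh\frac\omega2-1)/\omega^2$. By (B),
\begin{equation}\label{Z0}
Z\ge Z_0\equiv\frac{2b^2d^2}{\omega^2}\Big[\sin\frac\omega2\cos\Big(\Phi+\frac\omega2\Big)-2\Big(\cosh\frac\omega2-1\Big)\Big]>0 .
\end{equation}
Now (\ref{slide}) gives
\begin{equation}\label{Fineq}
F(\eps;V)\le F(\eps;V^\sq)-Z_0\Gamma,\qquad\mu\le\eps\le\lambda_1 .
\end{equation}

We must check that $\eps_1^\sq$ lies in this range. Replace $b$ by $\tau b$, with $|\tau|\le1$. The right-hand side of (\ref{F}) at $\eps=\mu$ is even in $\tau$ and vanishes at $\tau=0$. Its second derivative in $\tau$ is $-2\iint Z$ over the whole unit square, with $J_x$ replaced by $\partial H_{\varphi(x)}/\partial\tau$. These matrices also satisfy (\ref{JJ}), so (\ref{Z0}) applies to them. Therefore $F(\mu)<0$ at $\tau=1$. This means $\eps_1>\mu$, for every admissible profile.

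Put $\eps=\eps_1^\sq$ in (\ref{Fineq}). Then $F(\eps_1^\sq;V)\le-Z_0\Gamma$. If $\eps_1$ were less than $\eps_1^\sq$, all three factors in (\ref{F}) would be positive. Hence $\eps_1\ge\eps_1^\sq$, strictly if $\Gamma>0$. Complex conjugation replaces $H,V,\eps_j$ by their negatives and preserves $\omega$ and $\Phi$, so the same argument applies to the lowest level. We obtain
\begin{equation}\label{three}
\eps_1^\sq\le\eps_1\le\lambda_1,\qquad\lambda_3\le\eps_3\le\eps_3^\sq .
\end{equation}
Since the sum of the three levels is fixed, this proves case (B).

\heading{Oscillations of an arbitrary number of flavors}

Expanding the individual levels would produce small denominators when two of them are close. We avoid this by reducing the problem to one scalar function, by the standard Feshbach elimination.

On the orthogonal complement of the vectors $H^k\nu_e$ the potential does not act. Those levels are common to all profiles, and common entries do not affect (\ref{main}), so we discard them. Then the eigenvalues $\Lambda_1(t)>\dots>\Lambda_N(t)$ of $H+t\Pi$ are simple and strictly increasing in $t$. Let $p_j$ be the $\nu_e$ content of the $j$-th eigenstate of $H$, so that $\sum p_j=1$. For $\eps\in[\lambda_N,\lambda_1]$ put $\zeta_j=\eps-\lambda_j$. Then $|\zeta_j|\le\omega$.

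Let $D=i\,d/dx$ act on periodic functions. On $0<x<1$ define
\[
k_\zeta(x)=\frac{\zeta/2}{\sin(\zeta/2)}\,e^{i\zeta(x-1/2)},\qquad g_\zeta(x)=\frac{k_\zeta(x)-1}\zeta ,
\]
and extend both periodically. Convolution with $g_\zeta$ annihilates constants and inverts $\zeta+D$ on functions of zero mean. We use the Hermitian convolution operators
\[
G=\sum_jp_jg_{\zeta_j},\qquad G_1=\sum_jp_jk_{\zeta_j},\qquad G_2=\sum_jp_j\zeta_jk_{\zeta_j}.
\]
They satisfy $DG=1-G_1$ and $DG_1=\sum_jp_j\zeta_j-G_2$. We show below that, under (C) or (D), $1-Gv$ has an inverse on bounded functions, bounded uniformly in $V$ and $\eps$. With $\mathbf1$ the constant function and a dot for $\partial/\partial\eps$, put
\begin{equation}
T=v(1-Gv)^{-1},\qquad u=\mathbf1+GT\mathbf1,\qquad W=\av{T\mathbf1},\qquad R=-\dot W .
\end{equation}
Then $vu=T\mathbf1$ and $\dot T=T\dot GT$. Since $\partial_\zeta g_\zeta=-g_\zeta*g_\zeta$,
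\begin{equation}\label{R}
R=\sum_jp_j\av{|g_{\zeta_j}*(vu)|^2}\ge0 .
\end{equation}
If $v_n\to v$ weakly, then $u_n-u=(1-Gv_n)^{-1}G(v_n-v)u\to0$ uniformly. So $R$ is continuous on the admissible set.

\medskip\noindent\emph{Reduction to $R$.}
A solution $e^{-i\eps x}\chi(x)$ of (\ref{schr}) with periodic $\chi$ obeys $(\eps+D-H)\chi=v\Pi\chi$. The nonzero Fourier modes of this equation give $\chi_e=\av{\chi_e}+Gv\chi_e$, that is, $\chi_e=\av{\chi_e}u$. The zero mode then gives
\[
[H+W(\eps)\Pi]\av\chi=\eps\av\chi .
\]
If $\av{\chi_e}=0$, then $\chi$ is a constant eigenvector of $H$ with no $\nu_e$ component, so $\chi=0$. Hence the $N$ quasi-energies are distinct, and each solves one of the equations $\eps=\Lambda_j(W(\eps))$. By (\ref{R}) the function $\eps-\Lambda_j(W(\eps))$ is strictly increasing. So each equation has exactly one solution, and
\begin{equation}\label{sec}
\eps_j=\Lambda_j\big(W(\eps_j)\big).
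\end{equation}

Suppose that, for some $q>0$ and all $\eps\in[\lambda_N,\lambda_1]$,
\begin{equation}\label{goal}
R^\sq-R\ge q\Gamma .
\end{equation}
Then $W-W^\sq$ is nondecreasing in $\eps$. By (\ref{sec}), $\eps_j-\eps_j^\sq$ has the sign of $W-W^\sq$ at $\eps_j^\sq$. As $j$ grows, these differences are therefore first nonnegative and then nonpositive. Their total is zero, so all their partial sums are nonnegative, which is (\ref{main}). This last step is the usual single crossing criterion for majorization. If $\Gamma>0$, then $W-W^\sq$ has at most one zero, so for $N\ge2$ the two spectra differ. It remains to prove (\ref{goal}).

\medskip\noindent\emph{The second derivative along a slide.}
Put $\mathcal G=G+GTG$. Variation of $v$ gives $\delta W=\av{|u|^2\delta v}$ and $\delta u=\mathcal G(u\,\delta v)$. Moving the edges of the layers, we get $W''=-2\Delta^2\int_I\int_{I'}{\rm Re}\,K$, and so
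\begin{equation}\label{Rpp}
R''=2\Delta^2\int_I\!dx\int_{I'}\!dy\;{\rm Re}\,\dot K,\qquad
K=\partial_x\partial_y\big[\bar u(x)\mathcal G(x,y)u(y)\big].
\end{equation}
To evaluate $K$, put $\nabla=D-v$ and $u_1=G_1T\mathbf1$. From $T=v+vGT$ it follows that $\nabla GT=v-G_1T$. Hence
\[
\nabla u=-u_1,\qquad\nabla\mathcal G=1-G_1-G_1TG,\qquad
\nabla\mathcal G\nabla=\nabla-\sum_jp_j\zeta_j+G_2+G_1TG_1 .
\]
We apply the product rule $D(\bar uf)=\bar u\,\nabla f-\overline{\nabla u}\,f$ in $x$, and its conjugate in $y$. The local terms do not contribute for $x\ne y$, and we find
\begin{equation}\label{K}
\begin{split}
K={}&\bar u\,(G_2+G_1TG_1)\,u-\bar u\,(G_1+G_1TG)\,u_1\\
&-\bar u_1(G_1+GTG_1)\,u+\bar u_1(G+GTG)\,u_1 .
\end{split}
\end{equation}
Here each bracket is a kernel at $(x,y)$, the function on its left is taken at $x$, and the one on its right at $y$.

Put $c=(\omega/2)/\sin(\omega/2)\ge1$. Since $\av{k_\zeta}=1$,
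\[
g_\zeta(x)=\frac1\zeta\int_0^1[k_\zeta(x)-k_\zeta(y)]\,dy,\qquad
\partial_\zeta k_\zeta(x)=ik_\zeta(x)\int_0^1(x-y)k_\zeta(y)\,dy .
\]
Together with $\partial_\zeta g_\zeta=-g_\zeta*g_\zeta$, these give the pointwise bounds
\begin{equation}\label{bounds}
\begin{aligned}
|G|&\le c/2,&|G_1|&\le c,&|G_2|&\le\omega c,\\
|\dot G|&\le c^2/4,\quad&|\dot G_1|&\le c^2/2,\quad&|\dot G_2|&\le c+\omega c^2/2 .
\end{aligned}
\end{equation}

\medskip\noindent\emph{Case (C).}
Put $w=c\Phi$ and $\rho=1/(1-w)$. By (\ref{L1}) and (\ref{bounds}), $Gv$ has norm at most $w<1$, so $(1-Gv)^{-1}$ is given by the geometric series. The part of $R$ quadratic in $v$ is
\[
R_2=\sum_jp_j\iint v(x)\,\kappa_{\zeta_j}(x-y)\,v(y)\,dx\,dy,\qquad\kappa_\zeta=-\partial_\zeta{\rm Re}\,g_\zeta .
\]
The kernel $\kappa_0$ gives exactly $\Var\varphi$. For $x=\frac12-s$ with $0<s<\frac12$,
\[
\frac{d\kappa_\zeta}{dx}=-\frac12\,\partial_\zeta\Big[\zeta\,\frac{\sin\zeta s}{\sin(\zeta/2)}\Big]\le-s=\frac{d\kappa_0}{dx}.
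\]
The inequality holds because $\sin\zeta s/\sin(\zeta/2)$ is even in $\zeta$, equals $2s$ at $\zeta=0$, and increases on $[0,2\pi)$, as $r\cot r$ decreases on $(0,\pi)$. Thus $\kappa_\zeta-\kappa_0$ is even in $x$ and nonincreasing on $[0,\frac12]$.

The rearrangement inequality on the circle \cite{BT} states that, for such a kernel, the double integral over $A\times A$ is largest, among sets $A$ of given measure, when $A$ is an arc. We apply it to the union of the dense layers and extend the result by density. This gives
\begin{equation}\label{R2}
R_2^\sq-R_2\ge\Gamma .
\end{equation}

The remainder $R-R_2$ obeys (\ref{Rpp}) with $K-G_2$ in place of $K$. Expand (\ref{K}) in powers of $v$ and bound each factor by (\ref{L1}) and (\ref{bounds}). The series for $u$ and $u_1$ sum to $\rho$ and $2w\rho$, and the series for $K-G_2$ sums to
\[
\omega c\,(\rho^2-1)+2cw\,(4\rho^3-\rho^2).
\]
The first summand comes from $(\bar uu-1)G_2$, and its term in $w^n$ contains $n$ factors $G$. In the second summand the term in $w^n$ contains $n+1$ factors $G$ or $G_1$. Differentiating one of these factors in $\eps$ multiplies its bound by $c/2$. Therefore
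\begin{align*}
|\dot K-\dot G_2|&\le\Big(c+\frac{\omega c^2}2\Big)(\rho^2-1)+\omega c^2w\rho^3+6c^2w(1+w)\rho^4\\
&\le(8+2\omega)\,c^3\Phi\,(1+w)\rho^4\equiv\eta .
\end{align*}
Condition (C) says that $c^3\Phi\le1/(13+2\omega)$. Since $w\le c^3\Phi$ and $(1+w)\rho^4<1/(1-5w)$, it implies $\eta<1$. Now (\ref{slide}), applied to $R-R_2$ with $q=-\eta$, and (\ref{R2}) give (\ref{goal}) with $q=1-\eta$.

\medskip\noindent\emph{Case (D).}
We first put all $\zeta_j=0$ and mark the resulting quantities by a superscript $0$. For a bounded $f$, the equation $(1-G^0v)(f+h)=f$ is equivalent to
\[
i\,(e^{i\varphi}h)'=e^{i\varphi}(vf-{\rm const}),\qquad\av h=0 ,
\]
with $h$ periodic. Periodicity fixes the constant, and $\av h=0$ fixes $h(0)$. Each step requires a division by $\av{e^{\pm i\varphi}}$, whose modulus is at least $z_\sq>0$ by (\ref{z}). With (\ref{L1}) this gives
\[
\|(1-G^0v)^{-1}\|\le1+2\Phi(1+1/z_\sq)^2 .
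\]
In particular $u^0=e^{-i\varphi}/\av{e^{-i\varphi}}$, and (\ref{R}) gives $R^0=\av{|u^0-1|^2}=z^{-2}-1$. By (\ref{z}), $R^{0,\sq}-R^0\ge\Gamma/2$.

For small $\omega$, the kernels $G,G_1,G_2$ and their $\eps$-derivatives differ from their values at $\zeta_j=0$ by $O(\omega)$ pointwise, with absolute constants. Hence $1-Gv$ remains uniformly invertible when $\omega$ is below a threshold depending only on $\Phi$. Moreover $T-T^0=O(\omega)$, as a map from bounded to integrable functions. By (\ref{K}) and $\dot T=T\dot GT$, the kernel $\dot K$ is a fixed polynomial in these quantities. So $|\dot K-\dot K^0|\le C\omega$, where $C$ depends only on $\Phi$. Applying (\ref{slide}) to $R-R^0$ gives (\ref{goal}) with $q=\frac12-C\omega$, which is positive for small $\omega$. This completes the proof of (\ref{main}).

\medskip
Neither of the limits $\omega<2\pi$ in (C) and $\Phi<2\pi$ in (D) can be raised, as two flavors already show.

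To second order in $v$, the level splitting changes by
\[
\sin^22\theta_m\sum_{n\ge1}\frac{\omega\,|v_n|^2}{\omega^2-4\pi^2n^2},
\]
where $v_n$ are the Fourier coefficients of $v$. Just above $\omega=2\pi$ this is positive for $V^\sq$. The levels continued from $\lambda_1,\lambda_2$ are then further apart in the square potential than in the uniform medium.

Next, take $\theta_m=\pi/4$ and $\omega\to0$. By (\ref{gauge}), $\eps_1-\eps_2=\omega z+O(\omega^2)$. For $2\pi<\Phi<4\pi$ the square potential has $z>0$, while the admissible profile $V_0+(2\pi/\Phi)(V^\sq-V_0)$ has $z=0$.

Finally, let the period tend to zero at fixed $H$ and fixed shape. To first order in the $\zeta_j$ we have $W=-(\eps-H_{ee})(z^{-2}-1)$, and $z^{-2}-1\simeq\Var\varphi$. So (\ref{sec}) gives, to leading order,
\begin{equation}
\eps_j-\lambda_j\simeq-p_j(\lambda_j-H_{ee})\Var\varphi,\qquad0\le\Var\varphi\le\Phi^2/12 .
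\end{equation}
For $N=2$ and $V=V^\sq$ this reproduces $\beta_2$ in (\ref{KN}).

\heading{Conclusion}

Under any of the conditions (A)--(D), the quasi-energies of neutrinos in an arbitrary bounded periodic potential lie, in the sense of (\ref{main}), between those of the periodic square potential and those of the uniform medium. In particular, the largest oscillation frequency obeys
\[
\eps_1^\sq-\eps_N^\sq\le\eps_1-\eps_N\le\lambda_1-\lambda_N .
\]
Every value in this interval is reached by scaling down the amplitude of the square potential. The inequalities contain no remainder term, so they bound the accumulated phase after any number of periods. They concern frequencies only, and the oscillation amplitudes also depend on the point at which the beam enters the medium.

For two flavors the range of validity is sharp. For $N\ge3$ our conditions are sufficient, and we have not determined the exact region of $(\omega,\Phi)$ in which the square potential is extremal. The proofs use the fact that the modulated potential acts on one flavor, so they do not cover three active and one sterile neutrino with a modulated neutron density.

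\end{document}
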